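\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Fp{\FF_p}
\def\Fpbar{\overline{\FF}_p}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A short construction of the algebraic closure of $K((t))$
in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p$. Kedlaya
described the algebraic closure of $K((t))$ as the set of
``twist-recurrent'' generalized power series, and later showed that this
description is valid only for $K = \Fpbar$. We give a short proof in that
case, and show that moving one quantifier in the definition makes the
description valid for every $K$. The proof uses only Hensel's lemma and
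linear algebra. It exhibits the algebraic closure as the span, over the
Puiseux series, of an explicit family of nested sums.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field and $K((t))$ the field of Laurent
series over it. In characteristic zero, by the theorem of Newton and
Puiseux, every polynomial over $K((t))$ splits over the Puiseux field
\[
F = \bigcup_{e \geq 1} K((t^{1/e})).
\]
In this paper $K$ has characteristic $p>0$. Then $F$ is perfect but not
algebraically closed: Chevalley's equation $x^p - x = t^{-1}$ \cite{che}
cannot be solved in it. The missing solution, written down by Abhyankar
\cite{abh}, is $t^{-1/p} + t^{-1/p^2} + \cdots$.

Such expressions belong to Hahn's field $K((t^{\QQ}))$ \cite{hahn}. Its
elements, which we call \emph{series}, are the formal sums
$x = \sum_{i \in \QQ} x_i t^i$ with $x_i \in K$ whose \emph{support}
$\{i : x_i \neq 0\}$ is well-ordered. Frobenius acts term by term:
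$x^{p^n} = \sum x_i^{p^n} t^{ip^n}$ for all $n \in \ZZ$. We call a series
\emph{algebraic} if it is algebraic over $K((t))$, or equivalently over $F$.

The main theorem of Kedlaya's paper \cite[Theorem~8]{k01} asserts that the
\emph{twist-recurrent} series (defined in Section~\ref{sec:main}) form an
algebraic closure of $K((t))$. In that generality \emph{the assertion is
false}, as Salom\~ao and Santos pointed out. The true state of affairs was
worked out in \cite{k17}.

\begin{thm}[Kedlaya] \label{thm:ked}
If $K = \Fpbar$, the set of twist-recurrent series is an algebraic closure
of $K((t))$. For every other $K$, it is a proper subset of the set of
algebraic series.
\end{thm}

For general $K$, \cite[Theorem~10.6]{k17} supplies a different description,
by means of Frobenius-semilinear automata.

Our aim is to give a short proof of Theorem~\ref{thm:ked} which also repairs
the original statement for all $K$. Twist-recurrence requires a single
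recurrence to govern the effect of inserting zeros anywhere in the base $p$
expansion of an exponent. We show that the theorem becomes true if the
recurrence may depend on the digits to the left of the insertion
(Theorem~\ref{thm:main}). A description by semilinear automata then follows
quickly (Corollary~\ref{cor:aut}).

The argument of \cite{k01} uses ramification theory to reduce to towers of
Artin--Schreier extensions. It must then show that twist-recurrence is
preserved by sums, by products and by Artin--Schreier roots. This involves
Moore determinants and an analysis of carries, and the last step is the one
that fails. For $\FF_q(t)$ there is an independent argument in
\cite[Chapters~6--7]{k06}, which uses slope factorizations, the transition
graphs and arithmetic of automata, and a Newton iteration. The treatment in
\cite{k17} builds a calculus of regular languages and semilinear automata.

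We use no Galois theory or automata, and we do not assume that
$K((t^{\QQ}))$ is algebraically closed. Nor do we ever check that a condition on
coefficients survives a sum, a product or a root. Instead we write down an
$F$-vector space $R$ on which $x \mapsto x^p - x$ is surjective, by
summation by parts. Since we solve only additive polynomials, a vector space
is all we need; that $R$ is a field comes out at the end. The recurrences are
then linear dependences in one finite-dimensional space.

Several ideas are borrowed. The passage to additive polynomials is Ore's
\cite{ore}, and their factorization by Hensel's lemma is used in
\cite[Chapter~6]{k06}. The closest precedent for Section~\ref{sec:lem} is in
the theory of Mahler equations: Roques \cite{roq} factors Mahler operators,
and Faverjon and Roques \cite[Theorem~5]{fr} write the Hahn series occurring
in solutions as Puiseux combinations of explicit nested sums. Our spanning
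set is the Frobenius analogue of theirs. The operators $\Phi_s$ below play
the role of the Cartier operators in Christol's theorem \cite{ckmr}. The
proof that recurrence implies algebraicity streamlines the corresponding
step of \cite{k01}, including a reduction credited there to Poonen. We do not
know an earlier source for Corollary~\ref{cor:span} or for
Theorem~\ref{thm:main}(a).

\section{Lemmas} \label{sec:lem}

Write $\wp(x) = x^p - x$. A \emph{pole} is a monomial $\lambda t^{-r}$ with
$\lambda \in K^\times$ and $r \in \QQ_{>0}$. To a finite list of poles
$w = (\mu_1, \dots, \mu_k)$ we attach the \emph{nested series}
\[
[w] = \sum_{0 < n_1 < \cdots < n_k}
\mu_1^{1/p^{n_1}} \cdots \mu_k^{1/p^{n_k}}, \qquad [\emptyset] = 1.
\]
Thus $[t^{-1}]$ is Abhyankar's series, and in general
$[\mu, w] = \sum_{n \geq 1} (\mu [w])^{1/p^n}$.

This formula shows inductively that each $[w]$ is a series supported on a
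bounded subset of $(-\infty, 0]$. Indeed, if $\mu[w]$ is supported on
$[-B, 0)$, then the $n$-th summand is supported on $[-B/p^n, 0)$. So only
finitely many summands contribute below any given negative number, and the
sum is defined and has well-ordered support. The same formula gives
\begin{equation} \label{eq:wp}
\wp([\mu, w]) = \mu [w].
\end{equation}
Let $R$ be the $F$-vector space spanned by the nested series.

\begin{lem} \label{lem:as}
For every $y \in R$, the equation $\wp(x) = y$ has $p$ solutions in $R$.
\end{lem}
\begin{proof}
Since $\wp$ is additive with kernel $\Fp \subset R$, it is enough to show that
$u[w] \in \wp(R)$ for all $u \in F$ and all $w$. We induct on the length of
$w$. Write $u = \nu_1 + \cdots + \nu_j + u_0$, where the $\nu_i$ are poles
and $u_0 \in K[[t^{1/e}]]$ for some $e$. By Hensel's lemma, $u_0 = \wp(h)$
for some $h \in K[[t^{1/e}]]$. Then by (\ref{eq:wp}),
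\[
\wp\Bigl( h[w] + \sum_{i} [\nu_i, w] \Bigr) = u[w] + h^p \wp([w]).
\]
The last term vanishes if $w$ is empty. If $w = (\mu, w')$, it equals
$h^p \mu [w']$, which lies in $\wp(R)$ by induction.
\end{proof}

Let $A_n$ be the set of polynomials
$a_0 X + a_1 X^p + \cdots + a_n X^{p^n}$ over $F$ with $a_0 a_n \neq 0$.

\begin{lem} \label{lem:factor}
If $n \geq 1$ and $P \in A_n$, then $P(uX) = Q(X^p - X)$ for some
$u \in F^\times$ and $Q \in A_{n-1}$.
\end{lem}
\begin{proof}
Let $v$ be the $t$-adic valuation, and let $r$ be the largest of the numbers
$v(a_0/a_i)/(p^i - 1)$ with $i \geq 1$ and $a_i \neq 0$. Then
$P(t^r X)/(a_0 t^r)$ has coefficients in some $K[[t^{1/e}]]$. Its reduction
has derivative $1$ and degree greater than $1$, so has a simple nonzero root
in $K$. By Hensel's lemma, $P$ has a root $u \in F^\times$.

Write $P(uX) = \sum_i a'_i X^{p^i}$. Setting $X = 1$ gives
$\sum_i a'_i = 0$, so
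\[
P(uX) = \sum_{i=1}^n a'_i (X^{p^i} - X) = Q(X^p - X), \qquad
Q(Y) = \sum_{i=1}^n a'_i \sum_{j=0}^{i-1} Y^{p^j}.
\]
The coefficients of $Y$ and $Y^{p^{n-1}}$ in $Q$ are $-a'_0$ and $a'_n$, which
are nonzero.
\end{proof}

\begin{cor} \label{cor:span}
The space $R$ is the set of all algebraic series, and is an algebraic closure
of $K((t))$.
\end{cor}
\begin{proof}
By (\ref{eq:wp}) and induction, every element of $R$ is algebraic. By the two
lemmas and induction on $n$, every $P \in A_n$ has $p^n$ distinct roots in
$R$, and hence no roots elsewhere.

Now let $\alpha$ be algebraic over $F$ and lie in an algebraic closure of
$K((t^{\QQ}))$. There is a nontrivial $F$-linear relation among
$\alpha, \alpha^p, \alpha^{p^2}, \dots$. As $F$ is perfect, we may take
$p$-th roots of this relation until $\alpha$ itself occurs in it. So $\alpha$
is a root of an element of some $A_n$, and $\alpha \in R$.
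\end{proof}

\section{The main result: recurrences for the coefficients} \label{sec:main}

It remains to recognize the elements of $R$ by their coefficients. We follow
the notation of \cite{k01}. A \emph{digit} is an element of
$\{0, \dots, p-1\}$. For integers $a \geq 1$ and $b, c \geq 0$, put
\begin{align*}
T_c &= \Bigl\{ -\sum_{i \geq 1} b_i p^{-i} :
\text{the $b_i$ are digits and } 0 < \sum b_i \leq c \Bigr\}, \\
S_{a,b,c} &= \bigl\{ (m+z)/a : m \in \ZZ,\ m \geq -b,\
z \in T_c \cup \{0\} \bigr\}.
\end{align*}
Let $f \colon T_c \to K$ be a function. Given digits $b_i$ with
$0 < \sum b_i \leq c$ and an integer $\ell \geq 0$, inserting zeros after the
$\ell$-th digit produces a sequence
\begin{equation} \label{eq:seq}
\gamma_n = f\Bigl( -\sum_{i \leq \ell} b_i p^{-i}
- p^{-n} \sum_{i > \ell} b_i p^{-i} \Bigr) \qquad (n \geq 0).
\end{equation}
We call the word $b_1 \cdots b_\ell$ its \emph{prefix}. A \emph{recurrence}
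of order $k$ is a condition
\begin{equation} \label{eq:rec}
d_0 \gamma_n + d_1 \gamma_{n+1}^p + \cdots + d_k \gamma_{n+k}^{p^k} = 0
\qquad (n \geq 0),
\end{equation}
where $d_0, \dots, d_k \in K$ are not all zero.

\begin{defn}
The function $f$ is \emph{twist-recurrent} if one recurrence holds for all
the sequences (\ref{eq:seq}). It is \emph{weakly twist-recurrent} if, for each
word $s$, one recurrence holds for all the sequences (\ref{eq:seq}) with
prefix $s$.
\end{defn}

\begin{defn} \label{def:series}
A series $x$ is \emph{(weakly) twist-recurrent} if for some $a,b,c$:
\begin{enumerate}
\item[(i)] the support of $x$ lies in $S_{a,b,c}$;
\item[(ii)] for each $m \geq -b$, the function $f_m(z) = x_{(m+z)/a}$ on
$T_c$ is (weakly) twist-recurrent;
\item[(iii)] the $K$-span of the $f_m$ has finite dimension.
\end{enumerate}
\end{defn}

Without the word ``weakly'', these are the definitions of \cite{k01}.

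To turn recurrences into linear algebra, let
$\pi(y) = \sum_{-1 < i \leq 0} y_i t^i$. For a word $s = b_1 \cdots b_\ell$,
possibly empty, put $r = r(s) = \sum b_i p^{\ell - i}$ and
\begin{equation} \label{eq:phi}
\Phi_s(y) = \pi\bigl(t^{r} y^{p^\ell}\bigr)
= \sum_{-1 < z \leq 0} y_{(z-r)/p^\ell}^{p^\ell} \, t^z.
\end{equation}
Here $(z-r)/p^\ell$ lies in $(-1, 0]$, and the digits of its negative are those
of $s$ followed by those of $-z$. Hence $\Phi_s \pi = \Phi_s$ and
$\Phi_{ss'} = \Phi_{s'} \Phi_s$. In particular, $\Phi_0^i$ is the operator
attached to a word of $i$ zeros.

\begin{lem} \label{lem:dict}
Let $g = \sum_{z \in T_c} f(z) t^z$ be a series and $s$ a word of length
$\ell$. Then (\ref{eq:rec}) holds for all sequences (\ref{eq:seq}) with prefix
$s$ if and only if
\[
\sum_{i=0}^k d_i^{p^\ell} \, \Phi_0^i \Phi_s(g) = 0.
\]
\end{lem}
\begin{proof}
For rational $z \in (-1, 0]$, put $\gamma_n(z) = g_{(p^{-n} z - r)/p^\ell}$.
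As $z$ varies, these are the sequences with prefix $s$, together with some
identically zero sequences. By (\ref{eq:phi}), the coefficient of $t^z$ in the
displayed sum is $(\sum_i d_i \gamma_i(z)^{p^i})^{p^\ell}$. Its vanishing for
all $z$ is the case $n=0$ of (\ref{eq:rec}). This case implies the others,
because $\gamma_{n+i}(z) = \gamma_i(p^{-n} z)$.
\end{proof}

\begin{thm} \label{thm:main}
Let $K$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item[(a)]
The set of weakly twist-recurrent series equals $R$, so is an algebraic closure
of $K((t))$. For such a series, (ii) and (iii) hold for every triple $a,b,c$
satisfying (i).
\item[(b)]
If $K = \Fpbar$, then (a) remains true with ``weakly'' deleted.
\item[(c)]
If $K \neq \Fpbar$, then some algebraic series is not twist-recurrent.
\end{enumerate}
\end{thm}

\begin{proof}
Steps 1 and 2 prove (a), and steps 3 and 4 prove (b) and (c). The substitution
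$t \mapsto t^a$ maps $R$ onto itself, and turns a series supported on
$S_{a,b,c}$ into one supported on $S_{1,b,c}$ with the same functions $f_m$.
So whenever (i) is given, we may assume $a = 1$. In that case
\begin{equation} \label{eq:slices}
x = \sum_{m \geq -b} t^m (x_m + g_m), \qquad
g_m = \sum_{z \in T_c} f_m(z) t^z = \pi(t^{-m} x - x_m).
\end{equation}

\begin{enumerate}
\item
\emph{Every $x \in R$ is weakly twist-recurrent.}
Any element of $R$ lies in a space
\[
M = \sum_{w \in \Omega} K((t^{1/e})) \, [w],
\]
where $\Omega$ is a finite set of lists of poles from $K((t^{1/e}))$. We may
assume that $\Omega$ contains $\emptyset$ and is closed under deleting the first
entry of a list. Then $M$ is closed under $p$-th powers, by (\ref{eq:wp}).

By the definition of $[w]$, every exponent of $x$ has the form $(n - \sigma)/e$,
where $n \in \ZZ$ and $\sigma$ is a sum of at most $c$ powers of $p$, with $c$
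depending only on $\Omega$ and $e$. Carrying only lowers the number of summands,
so $\sigma$ has digit sum at most $c$. Since the support of $x$ is bounded below,
it lies in $S_{e,b,c}$ for some $b$.

Now take any triple satisfying (i), reduce to $a = 1$, and choose $M$ for the
resulting series $x$. Put $W = \pi(M)$. This $K$-vector space is spanned by the
series $\pi(t^{j/e}[w])$ with $j \in \ZZ$ and $w \in \Omega$. Only finitely many
of these are nonzero, since each $[w]$ has bounded support. So $k = \dim_K W$ is
finite. Also $W$ is stable under every $\Phi_s$, since
$\Phi_s(\pi(y)) = \pi(t^r y^{p^\ell})$.

By (\ref{eq:slices}), every $g_m$ lies in $W$, which gives (iii). For each $m$
and $s$, the $k+1$ elements $\Phi_0^i \Phi_s(g_m)$ $(0 \leq i \leq k)$ of $W$ are
linearly dependent. As $K$ is perfect, Lemma~\ref{lem:dict} gives (ii), with
recurrences of order $k$.

\item
\emph{Every weakly twist-recurrent $x$ is algebraic.}
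Take $a = 1$. By (iii) and (\ref{eq:slices}), $x$ is a $K((t))$-linear
combination of $1$ and finitely many of the $g_m$. By (ii) and
Lemma~\ref{lem:dict}, it therefore suffices to prove the following claim.

\emph{Let $g$ be a series supported on $T_c \cup \{0\}$. If for every word $s$
the family $(\Phi_0^i \Phi_s(g))_{i \geq 0}$ is linearly dependent over $K$, then
$g$ is algebraic.}

We induct on $c$; for $c = 0$, $g$ is constant. If $s$ contains a nonzero digit,
then $\Phi_s(g)$ satisfies the hypotheses with $c - 1$ in place of $c$, so it is
algebraic. Cutting $(-p^i, 0]$ into unit intervals gives
\[
g^{p^i} = \sum_{s \text{ of length } i} t^{-r(s)} \Phi_s(g),
\]
so $g^{p^i} - \Phi_0^i(g)$ is algebraic for every $i$. The hypothesis for the
empty word provides a nontrivial relation $\sum d_i \Phi_0^i(g) = 0$. Thus
$\sum d_i g^{p^i}$ is algebraic, and hence so is $g$.

\item
\emph{The case $K = \Fpbar$.}
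We must make the recurrence found in step~1 independent of $s$. Each of the
series spanning $W$ has its coefficients in a finite field. So for a given $m$,
the series $g_m$ lies in the set $W_q$ of elements of $W$ with coefficients in
some $\FF_q$. This set is stable under every $\Phi_s$. It is finite, because an
element of $W$ is determined by its coefficients at $k$ suitable exponents. Some
power of any self-map of a finite set is idempotent, so
\begin{equation} \label{eq:idem}
\Phi_0^N = \Phi_0^{2N} \quad \text{on } W_q
\end{equation}
for some $N \geq 1$. By Lemma~\ref{lem:dict}, every sequence attached to $f_m$
satisfies $\gamma_{n+N}^{p^N} - \gamma_{n+2N}^{p^{2N}} = 0$, whatever its prefix.

\item
\emph{The case $K \neq \Fpbar$.}
We use a variant of the counterexample in \cite[Section~2]{k17}. Take
$\lambda \in K \setminus \Fpbar$ and
\[
x = [\lambda t^{-1}, t^{-1}]
= \sum_{0 < i < j} \lambda^{1/p^i} t^{-p^{-i} - p^{-j}} \in R.
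\]
Suppose $x$ is twist-recurrent for a triple $a,b,c$, and choose $h$ with
$p^h > a$. For each $\ell \geq h$, the constant sequence
\[
\gamma_n = f_0(-a p^{-\ell} - a p^{-\ell - h - n}) = \lambda^{1/p^\ell}
\]
has the form (\ref{eq:seq}). A recurrence common to these sequences would give a
nonzero polynomial $\sum d_i X^{p^i}$ vanishing at the infinitely many distinct
elements $\lambda^{1/p^\ell}$, which is impossible. \qedhere
\end{enumerate}
\end{proof}

Since twist-recurrence implies weak twist-recurrence, Theorem~\ref{thm:ked}
follows.

\section{Variations}

The space $W$ also yields other forms of the criterion. Over $\Fpbar$ it can be
phrased as a periodicity condition \cite[Theorem~15]{k01}. This is the form used,
and formalized, by Wang and Yuan \cite{wy}.

\begin{cor}
Let $K = \Fpbar$. A series $x$ is algebraic if and only if it is supported on some
$S_{a,b,c}$ and there is an $N \geq 1$ such that every sequence (\ref{eq:seq})
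attached to every $f_m$ satisfies $\gamma_{n+N} = \gamma_n$ for $n \geq N$.
\end{cor}
\begin{proof}
Let $x$ be algebraic. In step~3, choose $q$ so that $W_q$ spans $W$, and replace
$N$ by a multiple so that $p^N$ is a power of $q$. Applied to $\Phi_s(g)$ with
$g \in W_q$, equation (\ref{eq:idem}) then says that $g$ has equal coefficients
at $(p^{-N}z - r)/p^\ell$ and $(p^{-2N}z - r)/p^\ell$ for all $z \in (-1,0]$. This
condition is $K$-linear in $g$, so it holds on $W$. For $g = g_m$ it gives the
periodicity.

Conversely, periodicity lets us shorten any run of $2N$ zeros preceding a nonzero
digit without changing the value of $f_m$. Only finitely many elements of $T_c$
have no such run. So (iii) holds, and each $f_m$ takes values in a finite field
$\FF_{p^j}$. Its sequences then satisfy
$\gamma_{n+jN}^{p^{jN}} = \gamma_{n+2jN}^{p^{2jN}}$, which gives (ii).
\end{proof}

Next we turn to the automata of \cite{k17}, which we need only for exponents in
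$[0,1)$. Call a series $g$ supported on $\ZZ[1/p] \cap [0,1)$ \emph{automatic} if
\begin{equation} \label{eq:aut}
g_{b_1 p^{-1} + \cdots + b_\ell p^{-\ell}}
= \theta(\tau_{b_1} \cdots \tau_{b_\ell}(\xi_0))
\end{equation}
for all words $b_1 \cdots b_\ell$ not ending in $0$. Here $\xi_0$ is a vector in a
finite-dimensional $K$-space $V$, $\theta$ is a linear form on $V$, and
$\tau_0, \dots, \tau_{p-1}$ are additive maps $V \to V$ with
$\tau_\beta(\lambda \xi) = \lambda^{1/p} \tau_\beta(\xi)$.

\begin{cor} \label{cor:aut}
For any $K$, a series $x$ is algebraic if and only if $x(t^a)$ is a
$K((t))$-linear combination of automatic series for some integer $a \geq 1$.
\end{cor}
\begin{proof}
Let $\pi'$ be truncation to $[0,1)$. For a digit $\beta$, put
$\Psi_\beta(y) = \pi'(t^{-\beta} y^p)$. For $z \in [0,1)$, the coefficient of $t^z$
in $\Psi_\beta(y)$ is $y_{(\beta+z)/p}^p$.

If $x$ is algebraic, a substitution puts it in a space $M$ as in step~1 with
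$e = 1$. As in that step, $W' = \pi'(M)$ is finite-dimensional and stable under the
$\Psi_\beta$. Its $K((t))$-span contains $x = \sum_m t^m \pi'(t^{-m}x)$. Let $V$ be
the dual of $W'$, let $\xi_z \in V$ extract the coefficient of $t^z$, and put
$\tau_\beta(\xi) = (\xi \circ \Psi_\beta)^{1/p}$. Then
$\tau_\beta(\xi_z) = \xi_{(\beta+z)/p}$. So every $g \in W'$ is automatic, with
$\theta$ given by evaluation at $g$.

Conversely, fix $V$, $\xi_0$ and the $\tau_\beta$. Let $U$ be the space of series
supported on $\ZZ[1/p] \cap [0,1)$ that satisfy (\ref{eq:aut}) for some $\theta$
at all nonzero exponents. Then $\dim_K U \leq \dim_K V + 1$. Each $\Psi_\beta$
preserves $U$, replacing $\theta$ by $(\theta \circ \tau_\beta)^p$. Since
$g^p = \sum_\beta t^\beta \Psi_\beta(g)$ for $g \in U$, the $K((t))$-span of $U$ is
finite-dimensional and closed under $p$-th powers. Its elements are therefore
algebraic.
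\end{proof}

Finally, the construction of $R$ applies to smaller base fields, such as $K(t)$.

\begin{cor}
Let $E$ be a field between $K(t)$ and $K((t))$, and let $F_E$ be the field of
Puiseux series algebraic over $E$. The $F_E$-span of the nested series is an
algebraic closure of $E$.
\end{cor}
\begin{proof}
The field $F_E$ is perfect, contains all monomials, and is algebraically closed in
$F$. So if the input to Lemma~\ref{lem:as} or~\ref{lem:factor} is defined over
$F_E$, the roots supplied by Hensel's lemma lie in $F_E$. All of
Section~\ref{sec:lem} thus holds with $F_E$ in place of $F$.
\end{proof}

\section{Postscript: finding the roots}

The last section of \cite{k01} asks for a proof, free of Galois theory, that a
certain Newton polygon algorithm terminates. We have not analyzed that algorithm,
but Section~\ref{sec:lem} gives another procedure whose termination is evident.

Given a nonzero polynomial over $F$, linear algebra produces an element of some
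$A_n$ vanishing at its roots. Applying Lemma~\ref{lem:factor} $n$ times reduces the
search for the roots to a chain of $n$ equations $\wp(x) = y$. Lemma~\ref{lem:as}
solves each of these by a recursion on the length of a list. Every root is thus
obtained as a finite sum $\sum u_w [w]$ after finitely many operations on Puiseux
series: field operations, $p$-th roots, extraction of polar parts, and Hensel lifts
of simple roots. All accumulation of exponents is confined to the series $[w]$,
which are known in closed form.

\end{document}
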